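\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}

\title{Infinity-categories need infinitely many coherences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cat}{\mathbf}
\newcommand{\on}{\operatorname}
\newcommand{\Sp}{\cat{S}}
\newcommand{\Cat}{\cat{Cat}}
\newcommand{\Fun}{\on{Fun}}
\newcommand{\Map}{\on{Map}}
\newcommand{\cd}{\on{cd}}
\newcommand{\sk}{\on{sk}}
\newcommand{\tfib}{\on{tfib}}
\newcommand{\GL}{\on{GL}}
\newcommand{\Aff}{\on{Aff}}
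\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\un}{\underline{n}}

\begin{document}

\begin{abstract}
We prove that the homotopy theory of infinity-categories cannot be described by coherence data of bounded dimension: it has no fully faithful functor to the diagrams of spaces on a finite-dimensional simplicial set. For $n$-categories, the least dimension that allows a faithful functor is exactly $n$. The same results hold for $E_k$-monoids. The obstruction comes from acyclic groups and disappears for theories built from nilpotent spaces. There is a single finite $2$-dimensional simplicial set whose diagrams contain, as full subcategories, the $E_\infty$-ring spectra and every accessible stable infinity-category.
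\end{abstract}

\maketitle

\section*{Introduction}

Most definitions of an infinity-category involve an infinite list of data. A complete Segal space~\cite{rezk} has a composition, a homotopy witnessing associativity, a homotopy witnessing the pentagon, and so on. Rigidification theorems replace this list by something finite. Horel~\cite{horel} shows that every infinity-category is presented by a category internal to simplicial sets, that is, by two simplicial sets, four maps and a few equations. Related theorems are proved in~\cite{badzioch,cavigliahorel,rosicky}. The price is a loss of homotopy invariance. The equations are strict, and the correct mapping spaces only appear after inverting a class of weak equivalences.

This paper shows that the price has to be paid. A homotopy invariant description of a structure consists of some spaces, some maps between them, some homotopies between composites of those maps, and so forth. These form a diagram of spaces indexed by a simplicial set $K$, on which one then imposes conditions, such as the Segal and completeness conditions. We allow any conditions at all, on objects and on morphisms. We therefore define the \emph{coherence dimension} of an infinity-category $\cat{A}$ to be the least dimension of a simplicial set $K$ for which some functor from $\cat{A}$ to $K$-diagrams of spaces is an inclusion of components on all mapping spaces. The functor need not preserve any limits or colimits, and it need not resemble a nerve. Our main result is that the theory of infinity-categories has infinite coherence dimension and that the theory of $n$-categories has coherence dimension exactly $n$. In particular, infinity-categories are not the models in spaces of any finite sketch, even one that uses colimits as well as limits.

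One might expect this to follow from a computation of cohomological dimension, as for the $A_\infty$-operad. Our second result shows that infinite cohomological dimension is no obstruction. Diagrams of \emph{nilpotent} spaces, of any shape, have coherence dimension at most $1$, and they embed fully faithfully in the diagrams on one fixed finite $2$-dimensional simplicial set. This applies to modules over any ring spectrum and to algebras in spectra over any operad. Thus a finite diagram of spaces can record an $E_\infty$-ring spectrum, together with all its morphisms, although it cannot record an arbitrary $E_\infty$-monoid.

For ordinary categories there is no such hierarchy. By work going back to Hedrl\'in and Pultr~\cite{hedrlinpultr}, every accessible category embeds fully in the category of graphs (see~\cite[Chapter 2]{adamekrosicky}). Our two results say that the analogous statement for spaces is false in every finite dimension, but that a version of it survives for nilpotent spaces. The definability of higher structures in homotopy type theory~\cite{buchholtz} is a related but different question, since type theory allows constructions that are not functorial. We make no claim about it.

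The proofs borrow several ideas. Lemma~\ref{lemm-ghost} is an unstable form of the ghost lemma~\cite{christensen}. Replacing cells by acyclic groups goes back to Kan and Thurston~\cite{kanthurston}, and our cube complexes are modelled on those of Davis~\cite{davis} and Leary~\cite{leary}. Proposition~\ref{prop-fixed} is an analogue, for certain infinite groups, of the Sullivan conjecture~\cite{miller}.

\subsection*{Overview of the paper.}

In the first section we define the coherence dimension and recall what we need about mapping spaces of diagrams and about acyclic maps.

In the second section we construct a cube of acyclic maps carrying a homotopy class whose $n$-fold boundary is nonzero (proposition~\ref{prop-essential}).

In the third section we prove that this boundary vanishes in any cube of mapping spaces between diagrams of dimension less than $n$ (lemma~\ref{lemm-key}).

In the fourth section we deduce the results on categories (theorem~\ref{theo-main}) and on monoids (theorem~\ref{theo-monoids}).

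In the fifth section we compute some homotopy fixed point spaces. They are used in the sixth section to prove the embedding theorem for nilpotent diagrams (theorem~\ref{theo-nilpotent}).

\subsection*{Notations.}

We use the language of~\cite{htt}, so all limits, colimits and fibers are homotopy invariant ones. The infinity-category of spaces is $\Sp$, and $\Sp_{\leq n}$ is the full subcategory of $n$-truncated spaces. A map is $k$-truncated if its fibers are. A $(-1)$-truncated map is an inclusion of components and is called a monomorphism. A space is nilpotent if each of its components is. The free loop space of $X$ is $\LL X$.

The infinity-category of small infinity-categories is $\Cat_\infty$. Its full subcategory $\Cat_n$ consists of those whose mapping spaces are $(n-1)$-truncated.

\subsection*{Some coherence dimensions.}

The following table collects the values obtained, for $n\geq 1$ and $1\leq k\leq\infty$.

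\begin{center}
\begin{tabular}{lcl}
infinity-categories & $\infty$ & theorem~\ref{theo-main}\\
$n$-categories & $n$ & theorem~\ref{theo-main}\\
$n$-cubes of spaces & $n$ & theorem~\ref{theo-main}\\
$E_k$-monoids in spaces & $\infty$ & theorem~\ref{theo-monoids}\\
$E_k$-monoids in $n$-truncated spaces & $n$ & theorem~\ref{theo-monoids}\\
$E_k$-groups and $E_k$-ring spectra & $\leq 1$ & corollary~\ref{coro-examples}\\
any accessible stable infinity-category & $\leq 1$ & corollary~\ref{coro-examples}
\end{tabular}
\end{center}

\section{A few facts about diagrams of spaces}

\subsection{The coherence dimension.}

\begin{defi}
A functor is $k$-truncated if it induces $k$-truncated maps on all mapping spaces. It is faithful if it is $(-1)$-truncated. The coherence dimension $\cd(\cat{A})$ is the least $d\geq 0$ such that $\cat{A}$ has a faithful functor to $\Fun(K,\Sp)$ for some small simplicial set $K$ of dimension at most $d$. It is $\infty$ if there is no such $d$.
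\end{defi}

The inclusion of a fiber of a map to a set is a monomorphism. In particular, the functor $\cat{A}_{/b}\to\cat{A}$ is faithful whenever all the spaces $\Map(a,b)$ are sets.

\begin{rem}\label{rem-sketch}
A sketch is a simplicial set $K$ with a family of cones and cocones in it. Its models are the diagrams sending these to limits and colimits, and they form a full subcategory of $\Fun(K,\Sp)$. An operation defined on a fiber product, such as composition, is accounted for by adding a vertex and a cone for that fiber product. Note that the dimension is that of $K$ as a simplicial set. The nerve of a finite category can be infinite-dimensional.
\end{rem}

\subsection{The skeletal tower.}

\begin{prop}\label{prop-skeleta}
Let $\varphi:Z\to T$ be a map in $\Fun(K,\Sp)$ and let $M_j$ be the space of maps between the restrictions of $Z$ and $T$ to $\sk_jK$. The fiber of $M_j\to M_{j-1}$ containing $\varphi$ is
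\[\prod_{\sigma}\Omega^j\Map(Z(\sigma_0),T(\sigma_j)),\]
where $\sigma$ runs over the nondegenerate $j$-simplices of $K$, with first vertex $\sigma_0$ and last vertex $\sigma_j$, and the base points are given by $\varphi$. This is natural in $Z\in\Fun(K,\Sp)_{/T}$.
\end{prop}

\begin{proof}
The map $M_j\to M_{j-1}$ is a pullback of a product of such maps for $K=\Delta^j$, so it suffices to treat that case. For $j=0$ there is nothing to prove. For $j\geq 1$, the infinity-category $\Delta^j$ is obtained from $\partial\Delta^j$ by freely attaching a cell $S^{j-2}\to D^{j-1}$ to the space of maps from $0$ to $j$. This is read off from the simplicial categories of~\cite[\S1.1.5]{htt}. Put $M=\Map(Z(0),T(j))$. Naturality with respect to a space $X$ of maps from $0$ to $j$ is the datum of a path in $M^X$. Hence the fiber in question is the fiber of $\Omega M\to(\Omega M)^{S^{j-2}}$, which is $\Omega^jM$.
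\end{proof}

\begin{coro}\label{coro-upper}
If $\cat{A}$ is accessible and has $n$-truncated mapping spaces, then $\cd(\cat{A})\leq n$.
\end{coro}

\begin{proof}
A restricted Yoneda functor embeds $\cat{A}$ fully faithfully in $\Fun(C,\Sp_{\leq n})$ for some small quasicategory $C$. For $j>n$, the fibers of $M_j\to M_{j-1}$ are empty or contractible. Thus restriction to $\sk_nC$ is faithful.
\end{proof}

\subsection{Acyclic maps.}

A map of spaces is acyclic if its fibers have the integral homology of a point. A group $G$ is acyclic if $BG\to *$ is acyclic.

\begin{prop}\label{prop-acyclic}
A map $f:X\to X'$ is acyclic if and only if $\Map(X',Y)\to\Map(X,Y)$ is a monomorphism for every space $Y$. In particular, acyclic maps are stable under pushout. If $f$ is acyclic and $X$ is connected, then a map $X\to Y$ extends to $X'$ if and only if it kills the kernel of $\pi_1(f)$.
\end{prop}

\begin{proof}
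See~\cite{hausmannhusemoller}, and~\cite{bdjr} for the formulation with mapping spaces.
\end{proof}

\begin{coro}\label{coro-extension}
Let $X\to X'$ be a map of diagrams of spaces which is objectwise acyclic. A map of diagrams $X\to Y$ extends to $X'$ if and only if it does so objectwise, and the space of extensions is then contractible.
\end{coro}

\begin{proof}
The space of extensions is the limit, over the twisted arrows $a\to b$, of the spaces of extensions of $X(a)\to Y(b)$ to $X'(a)$. These are all contractible if the map extends objectwise.
\end{proof}

Throughout the paper, $V$ is a rational vector space of countably infinite dimension, and $\Aff(V)=V\rtimes\GL(V)$.

\begin{prop}\label{prop-groups}
The groups $\GL(V)$ and $\Aff(V)$ are acyclic.
\end{prop}

\begin{proof}
For $\GL(V)$ this is a theorem of de la Harpe and McDuff~\cite{harpemcduff}. For $j>0$, the central element $2\in\GL(V)$ acts on $H_j(V;\Z)=\Lambda^j_\Q V$ by $2^j$. Central elements act trivially on group homology and $2^j-1$ is invertible in $\Q$, so $H_*(\GL(V);H_j(V;\Z))=0$. We conclude by the Hochschild--Serre spectral sequence.
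\end{proof}

\section{A cube of acyclic maps}

\subsection{The boundary map of a cube.}

Fix $n\geq 1$. We identify $[1]^n$ with the poset of subsets of $\un=\{1,\ldots,n\}$. A cube is a functor $E:[1]^n\to\Sp$. A point of $E(\varnothing)$ makes $E$ into a cube of pointed spaces.

Consider the arrows of pointed spaces $u=(S^0\to *)$ and $v=(*\to S^1)$. The pushout square defining the suspension of $S^0$ is a map $u\to v$. Let $X_j$ be the external smash product of $j$ copies of $u$ followed by $n-j$ copies of $v$. For a pointed cube $E$, put $t_jE=\Map_*(X_j,E)$. The maps $X_{j+1}\to X_j$ induce natural maps
\[\Omega^nE(\un)=t_0E\to t_1E\to\cdots\to t_nE=\tfib E,\]
where $\tfib$ is the total fiber. We denote the composite by $\partial$. For $n=1$ it is the usual boundary map of a fibration. Each functor $t_j$ preserves limits.

For $J\subset\un$ and a pointed space $P$, let $P_J$ be the cube with value $P$ at the subsets of $J$ and value $*$ elsewhere. We call a pointed cube \emph{split} if it is a product of cubes of this form.

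\begin{prop}\label{prop-split}
If $E$ is split, each map $t_jE\to t_{j+1}E$ is null.
\end{prop}

\begin{proof}
The cube $P_J$ is right Kan extended from the vertex $J$, so $t_jP_J=\Map_*(X_j(J),P)$. The space $X_j(J)$ is a point unless $J=\{j+1,\ldots,n\}$. Hence one of $t_jP_J$ and $t_{j+1}P_J$ is contractible. A product of null maps is null.
\end{proof}

\subsection{The test cube.}

Fix an integer $q\geq 0$, an acyclic group $G$ and an element $g\in G$ of infinite order, which we also regard as a map $S^1\to BG$. Let $B$ be the cube of projections
\[B(I)=S^1\times\prod_{i\notin I}BG.\]
We map the torus $\TT^n$ to $B(\varnothing)$ by $(z_1,\ldots,z_n)\mapsto(z_n,g(z_1),\ldots,g(z_n))$. The \emph{test cube} is the cube of pushouts
\[A(I)=B(I)\sqcup_{\TT^n}(\TT^n\times S^{q+1}).\]

\begin{prop}\label{prop-test}
The maps $A(\varnothing)\to A(I)$ are acyclic. A map out of $A(\varnothing)$ extends to $A(I)$ if and only if it extends to $A(\{i\})$ for each $i\in I$.
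\end{prop}

\begin{proof}
The map $A(\varnothing)\to A(I)$ is a pushout of the acyclic map $B(\varnothing)\to B(I)$. By proposition~\ref{prop-acyclic}, a map extends along it if and only if it kills the $i$-th factor $G$ of $\pi_1B(\varnothing)$ for each $i\in I$.
\end{proof}

Let $\lambda$ be the loop $S^1\times\{*\}$ in $B(\varnothing)\subset A(\varnothing)$. We use it as the base point of the cube $\LL A$. The last vertex of $A$ is
\[A(\un)=S^1\times(\TT^{n-1}_+\wedge S^{q+1}).\]
The top cell of a torus splits off after one suspension, so we can choose a pointed map $a:S^{n+q}\to\TT^{n-1}_+\wedge S^{q+1}$ representing the top homology class. The map $x\mapsto(z\mapsto(z,a(x)))$ defines a class
\[\alpha\in\pi_{n+q}(\LL A(\un),\lambda).\]

\begin{defi}
A map of cubes $f:A\to E$ is essential if $\partial(f_*\alpha)\in\pi_q(\tfib\LL E)$ is not the trivial element, where $\LL E$ is pointed by $f\lambda$.
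\end{defi}

\begin{prop}\label{prop-essential}
There is an essential map from $A$ to a cube of $(n+q)$-truncated spaces.
\end{prop}

\begin{proof}
(1) The space $A(I)$ retracts onto $B(I)$. The fiber of the retraction is $Y(I)_+\wedge S^{q+1}$, where $Y(I)$ is the fiber of $\TT^n\to B(I)$. Since $g$ has infinite order, the cube $Y$ is the external product of $n-1$ copies of an arrow $G/\langle g\rangle\to S^1$ and of the arrow $G\to *$, where $G/\langle g\rangle$ and $G$ are discrete. The last factor comes from the fiber of $(\mathrm{id},g):S^1\to S^1\times BG$. The monodromy along $\lambda$ gives an action of $\Z$ which is trivial on the first $n-1$ arrows and free on $G$.

Let $F(I)\to B(I)$ be obtained by applying $\Omega^\infty(H\Z\wedge-)$ to the fibers of $A(I)\to B(I)$, and let $f:A\to F$ be the fiberwise Hurewicz map. The space $B(I)$ is $1$-truncated and $Y(I)$ has homology in degrees at most $n-1$. Therefore $F(I)$ is $(n+q)$-truncated.

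(2) The fiber of $\LL F\to\LL B$ over $\lambda$ is the cube $\Omega^\infty(C^{h\Z})$, where $C=C_*(Y;\Z)[q+1]$. The map $\LL F\to\LL B$ has a pointed section. Hence
\[\pi_q((\tfib C)^{h\Z})\to\pi_q(\tfib\LL F)\]
has trivial kernel, even for $q=0$. The class $f_*\alpha$ comes from the invariant class $[S^1]^{\otimes(n-1)}\otimes 1$ of $C(\un)$, so we may compute its boundary in chain complexes.

(3) We have $\tfib C=(M^{\otimes(n-1)}\otimes\mathfrak{a})[q+1]$. Here $\mathfrak{a}$ is the kernel of $\Z[G]\to\Z$, and $M$ is the fiber of $\Z[G/\langle g\rangle]\to C_*(S^1)$. The complex $M$ is concentrated in degree $0$, where it is an extension of a free abelian group by $H_1(S^1)$. Thus the boundary $e\in M$ of $[S^1]$ generates a direct summand isomorphic to $\Z$.

Up to sign, the boundary of our class is
\[e^{\otimes(n-1)}\otimes\delta(1)\in H^1(\Z;M^{\otimes(n-1)}\otimes\mathfrak{a})=\pi_q((\tfib C)^{h\Z}),\]
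where $\delta:H^0(\Z;\Z)\to H^1(\Z;\mathfrak{a})$ is the connecting homomorphism. Since $\Z$ acts freely on $G$, the module $\Z[G]$ has no nonzero invariants. So $\delta$ is injective and the boundary is nonzero.
\end{proof}

\subsection{Obstructed infinity-categories.}

\begin{defi}
An infinity-category $\cat{A}$ is $(n,q)$-obstructed if there exist a functor $Z:([1]^n)\op\to\cat{A}$, an object $T$ and an essential map from $A$ to the cube $I\mapsto\Map(Z_I,T)$.
\end{defi}

\begin{prop}\label{prop-transfer}
The infinity-category $\Fun([1]^n,\Sp_{\leq n+q})$ is $(n,q)$-obstructed. If $\cat{A}$ is $(n,q)$-obstructed and a functor $\cat{A}\to\cat{A}'$ either has a left inverse or is $(q-1)$-truncated, then $\cat{A}'$ is $(n,q)$-obstructed.
\end{prop}

\begin{proof}
For the first claim, take for $Z$ the Yoneda embedding and for $T$ the cube of proposition~\ref{prop-essential}.

For the second, the functor induces a map $E\to E'$ between cubes of mapping spaces. This map has a retraction or is objectwise $(q-1)$-truncated. The map $\tfib\LL E\to\tfib\LL E'$ inherits the same property, so it has trivial kernel on $\pi_q$. Hence the composite of $E\to E'$ with an essential map is essential.
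\end{proof}

\section{A key lemma}

We show here that diagrams of dimension less than $n$ are not obstructed. The difficulty is that we know nothing about the cube $Z$. We first treat a cube of subdiagrams, by which we mean objectwise unions of components. The acyclicity of the test cube then reduces the general case to this one.

\begin{lemm}\label{lemm-ghost}
Let $K$ have dimension less than $n$. Let $\varphi:Z\to T$ be a map in $\Fun(K,\Sp)$ and let $Z^1,\ldots,Z^n$ be subdiagrams of $Z$. Put $Z^I=\bigcap_{i\in I}Z^i$, with $Z^\varnothing=Z$, and let $E$ be the cube $I\mapsto\Map(Z^I,T)$, pointed by $\varphi$. Then $\partial:\pi_{n+q}E(\un)\to\pi_q(\tfib E)$ is trivial for all $q\geq 0$.
\end{lemm}

\begin{proof}
Let $E_j$ be the cube defined in the same way after restriction to $\sk_jK$, so that $E_{-1}=*$ and $E_{n-1}=E$. Let $D_j$ be the fiber of $E_j\to E_{j-1}$. By proposition~\ref{prop-skeleta},
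\[D_j(I)=\prod_\sigma\ \prod_{c\subset Z^I(\sigma_0)}\Omega^j\Map(c,T(\sigma_j)),\]
where $c$ runs over components, and the maps of this cube are projections. A component $c$ of $Z(\sigma_0)$ lies in $Z^I(\sigma_0)$ exactly when $I\subset\{i\mid c\subset Z^i(\sigma_0)\}$. Therefore $D_j$ is split.

Let $E^j$ be the fiber of $E\to E_{j-1}$. We have $E^0=E$ and $E^n=*$, and there are fiber sequences $E^{j+1}\to E^j\to D_j$. Let $x\in\pi_q(t_0E)$. We claim that its image in $\pi_q(t_jE)$ lifts to $\pi_q(t_jE^j)$. This is clear for $j=0$. Given such a lift for some $j<n$, its image in $\pi_q(t_{j+1}E^j)$ becomes trivial in $\pi_q(t_{j+1}D_j)$ by proposition~\ref{prop-split}. It therefore lifts to $\pi_q(t_{j+1}E^{j+1})$. This proves the claim, and the case $j=n$ is the lemma.
\end{proof}

\begin{lemm}\label{lemm-key}
If $K$ has dimension less than $n$, then $\Fun(K,\Sp)$ is not $(n,q)$-obstructed for any $q\geq 0$.
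\end{lemm}

\begin{proof}
Let $E(I)=\Map(Z_I,T)$ be a cube of mapping spaces in $\Fun(K,\Sp)$ and let $f:A\to E$ be any map. We write $Z$ for $Z_\varnothing$.

(1) The map $f(\varnothing)$ is adjoint to a map $Z\to T^{A(\varnothing)}$. By propositions~\ref{prop-acyclic} and~\ref{prop-test}, $T^{A(I)}$ is a subdiagram of $T^{A(\varnothing)}$, and it is the intersection of the $T^{A(\{i\})}$ for $i\in I$. Let $Z^I\subset Z$ be its preimage. Then $Z^I=\bigcap_{i\in I}Z^{\{i\}}$. Put $E'(I)=\Map(Z^I,T)$.

(2) The composite $A(\varnothing)\to E(\varnothing)\to E(I)$ extends to $A(I)$. This says that $Z_I\to Z$ lands in $Z^I$. Factorizations through monomorphisms are unique, so the maps $Z_I\to Z^I$ are natural in $I$. They induce a map of cubes $p:E'\to E$ which is the identity at $\varnothing$.

(3) By the definition of $Z^I$, the composite $A(\varnothing)\to E'(\varnothing)\to E'(I)$ extends to $A(I)$. Apply corollary~\ref{coro-extension} to the map from the constant cube $A(\varnothing)$ to $A$. We obtain a map $f':A\to E'$ which agrees with $f$ at $\varnothing$. The uniqueness in the same corollary gives $pf'\simeq f$.

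(4) The cube $\LL E'$ is $I\mapsto\Map(S^1\times Z^I,T)$, so lemma~\ref{lemm-ghost} applies to it. Thus $\partial(f'_*\alpha)$ is trivial, and so is its image $\partial(f_*\alpha)$.
\end{proof}

\section{The coherence dimension of higher structures}

\subsection{Categories.}

\begin{theo}\label{theo-main}
\leavevmode
\begin{enumerate}
\item Let $K$ be a finite-dimensional simplicial set and let $m\geq -1$. There is no $m$-truncated functor $\Cat_\infty\to\Fun(K,\Sp)$. In particular, $\cd(\Cat_\infty)=\infty$. The same holds for every infinity-category that has $\Cat_\infty$ as a full subcategory or as a retract.
\item For every $n\geq 1$, we have $\cd(\Cat_n)=\cd(\Fun([1]^n,\Sp))=n$.
\end{enumerate}
\end{theo}

\begin{proof}
The Grothendieck construction identifies $\Fun([1]^n,\Sp)$ with the full subcategory of $(\Cat_\infty)_{/[1]^n}$ spanned by the left fibrations. Spaces of functors into a poset are sets, so forgetting the map to $[1]^n$ is faithful. The nonempty mapping spaces in the Grothendieck construction of a cube are path spaces of its vertices. We thus have a faithful functor
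\[\Fun([1]^n,\Sp_{\leq n+q})\to\Cat_{n+q}.\]
By proposition~\ref{prop-transfer}, $\Cat_{n+q}$ is $(n,q)$-obstructed.

It follows that each infinity-category in (1) is $(n,q)$-obstructed for all $n$ and $q$. Choose $n>\dim K$ and $q=m+1$. An $m$-truncated functor to $\Fun(K,\Sp)$ would make the latter $(n,q)$-obstructed, contradicting lemma~\ref{lemm-key}.

Both infinity-categories in (2) are $(n,0)$-obstructed, so the same argument with $m=-1$ gives the lower bound $n$. The upper bounds come from corollary~\ref{coro-upper} and from the fact that the nerve of $[1]^n$ has dimension $n$.
\end{proof}

\begin{coro}
None of the theories of infinity-categories, Segal spaces, infinity-operads and $(\infty,k)$-categories with $k\geq 1$ is the theory of models in spaces of a finite-dimensional sketch.
\end{coro}

\begin{proof}
Each contains $\Cat_\infty$ as a full subcategory. Use remark~\ref{rem-sketch}.
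\end{proof}

\begin{rem}
By corollary~\ref{coro-upper}, the value $n$ is also attained by any accessible infinity-category with $n$-truncated mapping spaces that contains $\Cat_n$ as a full subcategory. An example is the theory of weak $n$-categories of~\cite{rezktheta}, in which the higher cells need not be invertible.
\end{rem}

\subsection{Monoids.}

\begin{theo}\label{theo-monoids}
Let $1\leq k\leq\infty$. Statement (1) of theorem~\ref{theo-main} holds with $\Cat_\infty$ replaced by the $E_k$-monoids in $\Sp$. For $n\geq 1$, the $E_k$-monoids in $\Sp_{\leq n}$ have coherence dimension $n$.
\end{theo}

\begin{proof}
As in the previous proof, it suffices to show that the $E_k$-monoids in $\Sp_{\leq n+q}$ are $(n,q)$-obstructed.

Let $R$ be the discrete commutative monoid $\N^n$. Consider the diagrams $R\to M\to R\times\N$ of $E_k$-monoids in $\Sp_{\leq n+q}$ with composite $r\mapsto(r,0)$. Write $M_j$ for the part of $M$ over $R\times\{j\}$, and let $\cat{B}$ be the infinity-category of such diagrams in which $R\to M_0$ is an equivalence. Forgetting the map to the discrete monoid $R\times\N$ is faithful. Forgetting the map from $R$ does not change the mapping spaces, since the space of maps $R\to M$ over $R\times\N$ is contractible. So it suffices to show that $\cat{B}$ is $(n,q)$-obstructed.

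The space $M_1$ is a left $R$-space over $R$, or equivalently a functor from the poset $\N^n$ to $\Sp_{\leq n+q}$. Restricting it to $[1]^n$ gives a functor $\cat{B}\to\Fun([1]^n,\Sp_{\leq n+q})$. This functor has a section. Indeed, a cube pulled back along the monotone retraction $\N^n\to[1]^n$ is an $R$-space $X$ over $R$. We send it to the $(n+q)$-truncation of the free $E_\infty$-$R$-algebra
\[\bigsqcup_{j\geq 0}(X^{\otimes_Rj})_{h\Sigma_j},\]
which has $M_0=R$ and $M_1=X$. We conclude by proposition~\ref{prop-transfer}.
\end{proof}

\section{Homotopy fixed points}

In this section, a \emph{large} group is a countable torsion-free abelian group of infinite rank. The two examples we need are the additive group $V$ and the multiplicative group $\Q_{>0}$. An $N$-module is \emph{induced} if it has the form $\Z[N]\otimes M$ for an abelian group $M$.

\begin{lemm}\label{lemm-vanishing}
Let $E$ be a spectrum with an action of a large group $N$. If the homotopy groups of $E$ are induced modules, then $E^{hN}\simeq 0$.
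\end{lemm}

\begin{proof}
Write $N$ as an increasing union of free abelian groups $N_i$ of finite ranks $r_i$ tending to infinity. An induced $N$-module $M$ is also induced over $N_i$. By Poincar\'e duality,
\[H^s(N_i;M)\cong H_{r_i-s}(N_i;M)=0\quad\text{for }r_i>s.\]
The Milnor sequence then gives $H^*(N;M)=0$. The lemma follows when $E$ has finitely many nonzero homotopy groups. It follows for $E$ bounded above, because homotopy fixed points preserve upper bounds. The general case is the limit of the Postnikov tower.
\end{proof}

\begin{defi}
A map $X'\to X$ of pointed $G$-spaces is thin if there is a large normal subgroup $N\subset G$ such that the cofiber $X/X'$ is, as an $N$-space, a wedge of pointed spaces permuted freely by $N$.
\end{defi}

We use three facts about the Taylor tower $\{P_k\}$ of the identity of pointed spaces. There are natural fiber sequences $P_kX\to P_{k-1}X\to\Omega^\infty\Sigma\DD_kX$, with $P_0X=*$. There are spectra $\partial_k$ with $\Sigma_k$-action such that $\DD_kX=(\partial_k\wedge X^{\wedge k})_{h\Sigma_k}$. Finally, $X\to\lim_kP_kX$ is an equivalence when $X$ is connected and nilpotent. The first two facts are due to Goodwillie~\cite{goodwillie} and the third to Arone and Kankaanrinta~\cite{aronekankaanrinta}.

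\begin{prop}\label{prop-fixed}
Let $G$ be an acyclic group and let $Y\to X$ be a finite composite of thin maps of pointed $G$-spaces. Assume that $G$ acts trivially on $Y$, and that $Y$ and $X$ are connected and nilpotent. Then $Y\to X^{hG}$ is an equivalence.
\end{prop}

\begin{proof}
Let $X'\to X''$ be a thin map, with cofiber a wedge indexed by a free $N$-set $J$. The cofiber of $\DD_kX'\to\DD_kX''$ has a finite filtration with quotients
\[\bigl(\partial_k\wedge X'^{\wedge(k-j)}\wedge(X''/X')^{\wedge j}\bigr)_{h(\Sigma_{k-j}\times\Sigma_j)},\qquad 1\leq j\leq k.\]
Such a quotient is a wedge indexed by the $N$-set $J^j/\Sigma_j$. This $N$-set is free: an element fixing a finite nonempty multiset has a positive power that fixes a point of $J$, and $N$ is torsion-free. By lemma~\ref{lemm-vanishing}, the map $\DD_kX'\to\DD_kX''$ is an equivalence on homotopy fixed points for $N$. Since $N$ is normal, the same is true for $G$.

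Hence $(\DD_kY)^{hG}\to(\DD_kX)^{hG}$ is an equivalence. Since $G$ is acyclic and acts trivially on $Y$, the source is $\DD_kY$. By induction on $k$, the map $P_kY\to(P_kX)^{hG}$ is an equivalence. It remains to pass to the limit.
\end{proof}

\section{Comparison with nilpotent diagrams}

For a small infinity-category $C$, let $\Fun(C,\Sp)^{nil}$ be the full subcategory of diagrams whose values are nilpotent. We shall encode such a diagram by a sequence of spaces. The coherences will be stored in actions of their fundamental groups.

\subsection{Reduction to chains.}

Every small infinity-category is a localization of a poset. Every poset is a localization, by the last vertex map, of its poset of nonempty finite chains. Both facts are proved in~\cite[\S6.3.7]{kerodon}. Restriction along a localization is fully faithful, and posets of chains are graded by cardinality. We may therefore assume that $C$ is a poset with a function $\rho:C\to\N$ which is injective on each chain.

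Let $\Ch$ be the poset of finite chains of $C$, including the empty chain. For $F:C\to\Sp$, define a presheaf on $\Ch$ by
\[F^\sharp(\sigma)=F(\min\sigma),\qquad F^\sharp(\varnothing)=*.\]
The functor $F\mapsto F^\sharp$ is restriction along a localization followed by right Kan extension along a full inclusion, so it is fully faithful. Let $F^r\subset F^\sharp$ agree with $F^\sharp$ on the chains $\sigma$ with $\rho\sigma\subset\{0,\ldots,r-1\}$ and be empty on the others.

Let $Q$ be the poset of elements of $\pi_0F$. A finite chain $\tau$ of $Q$ amounts to a chain $\sigma$ of $C$ and a component of $F^\sharp(\sigma)$. We denote this component by $F_\tau$ and write $\rho\tau$ for $\rho\sigma$.

\subsection{An adjunction.}

Let $\Gamma$ be the restricted product $\bigoplus_{i\in\N}\Aff(V)$. For a finite set $I\subset\N$, the group $\Gamma$ acts transitively on the set $W_I=\bigoplus_{i\notin I}V$. The stabilizer of $0$ is
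\[\Gamma_I=\bigoplus_{i\in I}\Aff(V)\times\bigoplus_{i\notin I}\GL(V),\]
which is acyclic by proposition~\ref{prop-groups}. For $I\subset J$ there is a projection $W_I\to W_J$. Let
\[L:\Fun(\Ch\op,\Sp)\rightleftarrows\Fun(B\Gamma,\Sp):R\]
be the adjunction in which $L$ sends the presheaf represented by $\sigma$ to $W_{\rho\sigma}$. Thus $RX(\sigma)=X^{h\Gamma_{\rho\sigma}}$.

\begin{prop}\label{prop-unit}
Let $F\in\Fun(C,\Sp)^{nil}$ and let $E=F^r$. Then $L(\pi_0E)$ is $1$-truncated and $LE\to L(\pi_0E)$ has simply connected fibers. Moreover, the square
\[\xymatrix{
E\ar[r]\ar[d]&RLE\ar[d]\\
\pi_0E\ar[r]&RL(\pi_0E)
}\]
is cartesian and its horizontal maps are monomorphisms.
\end{prop}

\begin{proof}
(1) Let $\BB$ be the poset of pairs $(\tau,w)$, where $\tau$ is a chain of $Q$ with $\rho\tau\subset\{0,\ldots,r-1\}$ and $w\in W_{\rho\tau}$. We declare $(\tau',w')\leq(\tau,w)$ if $\tau'\subset\tau$ and $w'$ projects to $w$. The formula for a weighted colimit gives
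\[LE=\on*{colim}_{(\tau,w)\in\BB\op}F_\tau,\qquad L(\pi_0E)=|\BB|,\]
with $\Gamma$ acting through its action on $\BB$.

(2) The intervals of $\BB$ are Boolean lattices. They make $|\BB|$ into a cube complex of dimension at most $r$. The elements below $(\tau,w)$ correspond to the partial functions from $\rho\tau$ to $V$. The elements above it correspond to the allowed chains containing $\tau$. Hence the link of $(\tau,w)$ is the join of copies of the discrete set $V$ with the link of $\tau$ in an order complex. This is a flag complex.

By Gromov's link condition and the Cartan--Hadamard theorem~\cite[II.5.20 and II.4.1]{bridsonhaefliger}, the universal cover $\widetilde\BB$ of each component is $\mathrm{CAT}(0)$. In particular it is contractible, and nonempty fixed sets of groups of automorphisms are convex. So $|\BB|$ is $1$-truncated.

The fiber of $LE\to|\BB|$ over a point of that component is the colimit $X$ of the spaces $F_\tau$ over $\widetilde\BB\op$. These spaces are connected, and each of them maps in the diagram to a copy of $F_\varnothing=*$. By van Kampen's theorem, $X$ is simply connected.

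(3) We now evaluate the square at a chain $\sigma$. We may assume that $E(\sigma)$ is nonempty. Let $F_\tau$ be one of its components. Put $I=\rho\sigma$ and $G=\Gamma_I$. The fixed poset $\BB^G$ consists of the pairs $(\tau',0)$ with $I\subset\rho\tau'$. Each of its components has a least element, and these least elements are the pairs with $\rho\tau'=I$. One of them is $b=(\tau,0)$.

Let $\widetilde\BB$ be the universal cover based at $b$, with the action of $G$ that fixes the base point. The poset $\widetilde\BB^G$ is connected by (2). It covers the contractible component of $b$ in $\BB^G$, so it maps isomorphically onto it. For another least element $b'$, the space of paths from $b$ to $b'$ in $|\BB|^{hG}$ is the set of $G$-fixed lifts of $b'$. This is a point if $b'=b$ and is empty otherwise. Thus the bottom map of the square is a monomorphism.

(4) It remains to show that the map on fibers $F_\tau\to X^{hG}$ is an equivalence. Let $G_i$ be the $i$-th factor of $G$. Let $N_i\subset G_i$ be the group of translations if $i\in I$, and the group of positive scalars otherwise. It is a large normal subgroup of $G$.

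Each point of $V$ is either fixed by $G_i$ or has trivial stabilizer in $N_i$. The same is therefore true of each element of $\BB$. It is also true in $\widetilde\BB$. Indeed, the fixed set of a nontrivial element of $N_i$ is connected, contains the base point and lies over $\BB^{G_i}$. By uniqueness of path lifting, it is fixed by $G_i$.

(5) Let $\widetilde\BB_i$ be the subposet fixed by $G_0,\ldots,G_{i-1}$, and let $X_i$ be the colimit of our diagram over $\widetilde\BB_i\op$. We have $X_0=X$. The coordinates of $w$ of index at least $r$ vanish on the component of $b$, so the corresponding factors of $G$ act trivially. Thus $\widetilde\BB_r=\widetilde\BB^G$, and (3) gives $X_r\simeq F_\tau$ with the trivial action. Choose a base point in $F_\tau$.

Filter $X_i$ relative to $X_{i+1}$ by the skeleta of the nerve of $\widetilde\BB_i$. There are at most $r+1$ steps. The cofiber at the $p$-th step is a wedge indexed by the nondegenerate $p$-simplices not contained in $\widetilde\BB_{i+1}$. By (4), $N_i$ permutes these freely. Hence $F_\tau\to X$ is a finite composite of thin maps, and proposition~\ref{prop-fixed} applies.
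\end{proof}

\subsection{The embedding theorem.}

\begin{theo}\label{theo-nilpotent}
For every small infinity-category $C$, there is a faithful functor from $\Fun(C,\Sp)^{nil}$ to the infinity-category of spaces equipped with an endomorphism. In particular, its coherence dimension is at most $1$.

Moreover, there is a finite $2$-dimensional simplicial set $K$, independent of $C$, such that $\Fun(C,\Sp)^{nil}$ has a fully faithful functor to $\Fun(K,\Sp)$.
\end{theo}

\begin{proof}
(1) Let $T_r=T_r(F)$ be the homotopy orbit space $(LF^r)_{h\Gamma}$, seen as a space over $B\Gamma$. We have $T_0=B\Gamma_\varnothing$, so $T(F)=(T_0\to T_1\to\cdots)$ is a sequence of pointed spaces.

By proposition~\ref{prop-unit}, $T_r(\pi_0F)$ is the $1$-truncation of $T_r(F)$. It is the colimit of the pointed spaces $B\Gamma_{\rho\tau}$ over the chains $\tau$ of $Q$ with $\rho\tau\subset\{0,\ldots,r-1\}$, a poset with a least element. Hence $T_r$ is connected, and $\pi_1T_r$ is generated by subgroups $H_\tau$, each mapping isomorphically to $\Gamma_{\rho\tau}\subset\Gamma$.

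(2) Let $F'$ be another nilpotent diagram and put $T'=T(F')$. A map $F^r\to F'^\sharp$ factors uniquely through $F'^r$, and $F^\sharp$ is the colimit of the $F^r$. So $\Map(F,F')$ is the space of maps between the sequences $(F^r)$ and $(F'^r)$. Let $M$ be the space of maps of sequences $T\to T'$ over $B\Gamma$. By adjunction and proposition~\ref{prop-unit}, $\Map(F,F')\to M$ is a monomorphism.

The space of endomorphisms of $T_0$ over $B\Gamma$ is $(W_\varnothing)^{\Gamma_\varnothing}=\{0\}$. Thus $M$ is also the space of maps under $T_0$ and over $B\Gamma$. We get maps
\[M\to\Map_{T_0/}(T,T')\to\Map_*(T,T').\]
The first is the inclusion of a fiber of a map to $\Map_{T_0/}(\on{colim}_rT_r,B\Gamma)$. The second is the inclusion of a fiber of a map to $\Map_*(T_0,T_0)$. Both of these spaces are sets of group homomorphisms. So both maps are monomorphisms, and membership in their images is detected on fundamental groups.

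We have shown that $F\mapsto(*\to T_0\to T_1\to\cdots)$ is faithful. A sequence of spaces is the same as a space with an endomorphism, over the set $\N$ with its successor map. Forgetting the map to $\N$ is faithful, which proves the first assertion.

(3) We claim that $h\in\Map_*(T,T')$ comes from a map $F\to F'$ if and only if $\pi_1(h)=\pi_1T(u)$ for some map $u:\pi_0F\to\pi_0F'$. The condition is necessary by (1). If it holds, then $h$ lies in $M$ by (2), and its $1$-truncation is $T(u)$. The cartesian square of proposition~\ref{prop-unit} then shows that the adjoint maps $F^r\to RLF'^r$ land in $F'^r$. This proves the claim. The map $u$ is unique, by (2) applied to diagrams of sets.

(4) It remains to record the condition of (3) in a finite diagram. By~\cite{vph}, the set $\Lambda=\N\sqcup\Gamma\sqcup\Ch$ carries a binary relation whose only endomorphism is the identity. We associate to $F$ the following data.
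\begin{itemize}
\item The set $O=\N$ and the space $U=\bigsqcup_rT_r$, each with its endomorphism, the map $O\to U$ given by the base points, and the square saying that it commutes with the endomorphisms.
\item The $1$-truncation $U\to\overline U$ and the pullback square defining $\Pi=O\times_{\overline U}O=\bigsqcup_r\pi_1T_r$.
\item The set $\Theta$ of finite chains of $Q$, the set $\Lambda$, and the maps from $O$, $\Pi$ and $\Theta$ to the three summands of $\Lambda$.
\item Three relations, each a set with two projections: the chosen relation on $\Lambda$, inclusion of chains on $\Theta$, and the relation $\gamma\in H_\tau$ between $\Pi$ and $\Theta$.
\end{itemize}
These form a diagram, functorial in $F$, on a finite $2$-dimensional simplicial set $K$ which does not depend on $C$.

A map between two such diagrams is the identity on $\Lambda$, hence on $O$. On the first item it is therefore a map $h$ of pointed sequences. This extends uniquely to the second item, by the universal properties. What remains is a map $\Theta\to\Theta'$ over $\Ch$ that preserves inclusions, or equivalently a map $u:\pi_0F\to\pi_0F'$. It is subject to the conditions that $\pi_1(h)$ commute with the maps to $\Gamma$ and send $H_\tau$ into $H_{u\tau}$. By (1), these conditions say that $\pi_1(h)=\pi_1T(u)$. By (3), the space of such pairs $(h,u)$ is $\Map(F,F')$.
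\end{proof}

\begin{coro}\label{coro-examples}
The following have coherence dimension at most $1$ and embed fully faithfully in $\Fun(K,\Sp)$, for the finite simplicial set $K$ of theorem~\ref{theo-nilpotent}.
\begin{enumerate}
\item Every accessible stable infinity-category.
\item Every presentable infinity-category with a set of compact generators $c$ for which all the spaces $\Map(c,a)$ are nilpotent. This includes $E_k$-groups, simplicial commutative rings and algebras in spectra over any small infinity-operad.
\end{enumerate}
\end{coro}

\begin{proof}
It suffices to find a small dense subcategory whose objects corepresent functors with nilpotent values. In case (1), all mapping spaces are infinite loop spaces. In case (2), take the closure of the generators under finite colimits, and use that a pullback of nilpotent spaces is nilpotent~\cite[\S4.4]{mayponto}. In the examples, free objects on a point or on a shifted sphere spectrum are compact generators, and the spaces of maps out of them are loop spaces.
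\end{proof}

\begin{rem}
Theorem~\ref{theo-nilpotent} bounds the data. It does not assert that the conditions singling out the full subcategory are finite in number. Theorem~\ref{theo-main}, on the other hand, holds however complicated those conditions are.
\end{rem}

\begin{thebibliography}{BdJR24}

\bibitem[AK98]{aronekankaanrinta} G.~Arone and M.~Kankaanrinta. A functorial model for iterated Snaith splitting with applications to calculus of functors. In \emph{Stable and unstable homotopy}, Fields Inst. Commun. 19, 1998.

\bibitem[AR94]{adamekrosicky} J.~Ad\'amek and J.~Rosick\'y. \emph{Locally presentable and accessible categories}. Cambridge University Press, 1994.

\bibitem[Bad02]{badzioch} B.~Badzioch. Algebraic theories in homotopy theory. \emph{Ann. of Math.} 155, 2002.

\bibitem[BdJR24]{bdjr} U.~Buchholtz, T.~de Jong and E.~Rijke. Epimorphisms and acyclic types in univalent foundations. arXiv:2401.14106.

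\bibitem[BH99]{bridsonhaefliger} M.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[Buc18]{buchholtz} U.~Buchholtz. Higher structures in homotopy type theory. arXiv:1807.02177.

\bibitem[CH15]{cavigliahorel} G.~Caviglia and G.~Horel. Rigidification of higher categorical structures. arXiv:1511.01119.

\bibitem[Chr98]{christensen} J.~D. Christensen. Ideals in triangulated categories: phantoms, ghosts and skeleta. \emph{Adv. Math.} 136, 1998.

\bibitem[Dav98]{davis} M.~Davis. Buildings are CAT(0). In \emph{Geometry and cohomology in group theory}, Cambridge University Press, 1998.

\bibitem[dlHM83]{harpemcduff} P.~de la Harpe and D.~McDuff. Acyclic groups of automorphisms. \emph{Comment. Math. Helv.} 58, 1983.

\bibitem[Goo03]{goodwillie} T.~Goodwillie. Calculus III: Taylor series. \emph{Geom. Topol.} 7, 2003.

\bibitem[HH79]{hausmannhusemoller} J.-C. Hausmann and D.~Husemoller. Acyclic maps. \emph{Enseign. Math.} 25, 1979.

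\bibitem[Hor14]{horel} G.~Horel. A model structure on internal categories in simplicial sets. arXiv:1403.6873.

\bibitem[HP66]{hedrlinpultr} Z.~Hedrl\'in and A.~Pultr. On full embeddings of categories of algebras. \emph{Illinois J. Math.} 10, 1966.

\bibitem[Ker]{kerodon} J.~Lurie. \emph{Kerodon}. \url{https://kerodon.net}.

\bibitem[KT76]{kanthurston} D.~Kan and W.~Thurston. Every connected space has the homology of a $K(\pi,1)$. \emph{Topology} 15, 1976.

\bibitem[Lea13]{leary} I.~Leary. A metric Kan--Thurston theorem. \emph{J. Topol.} 6, 2013.

\bibitem[Lur09]{htt} J.~Lurie. \emph{Higher topos theory}. Princeton University Press, 2009.

\bibitem[Mil84]{miller} H.~Miller. The Sullivan conjecture on maps from classifying spaces. \emph{Ann. of Math.} 120, 1984.

\bibitem[MP12]{mayponto} J.~P. May and K.~Ponto. \emph{More concise algebraic topology}. University of Chicago Press, 2012.

\bibitem[Rez01]{rezk} C.~Rezk. A model for the homotopy theory of homotopy theory. \emph{Trans. Amer. Math. Soc.} 353, 2001.

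\bibitem[Rez10]{rezktheta} C.~Rezk. A Cartesian presentation of weak $n$-categories. \emph{Geom. Topol.} 14, 2010.

\bibitem[Ros12]{rosicky} J.~Rosick\'y. Rigidification of algebras over essentially algebraic theories. arXiv:1206.0422.

\bibitem[VPH65]{vph} P.~Vop\v{e}nka, A.~Pultr and Z.~Hedrl\'in. A rigid relation exists on any set. \emph{Comment. Math. Univ. Carolinae} 6, 1965.

\end{thebibliography}

\end{document}
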